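# Metastable de Sitter vacua on a group manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct de Sitter solutions of massive IIA supergravity on a compact solvmanifold, with smeared calibrated O6/D6 sources, that have no tachyon among the left-invariant orientifold moduli. The setting is the non-standard $\mathbb Z_2\times\mathbb Z_2$ orientifold of a Lie algebra on which Danielsson, Haque, Koerber, Shiu, Van Riet and Wrase found only unstable solutions. All Jacobi identities hold, and there are no anti-branes, KK monopoles or non-geometric fluxes. The proof is analytic. Of the twelve real moduli, ten are massive, one is eaten by a vector and one is an exactly flat RR axion. The lightest massive field has $m^2/V\to+2/5$ in the Minkowski limit. The solutions persist when the algebra is deformed to $\mathfrak{so}(2,2)$. We also explain the global problems with the sources that prevent us from claiming a string vacuum.

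## 1 Introduction

An accelerating universe is most simply described by a positive minimum of a scalar potential. It would be very useful to obtain such a minimum from the classical ingredients of string theory, since everything could then be checked in ten dimensions. In type IIA with O6-planes this requires negative internal curvature and a Romans mass [2, 3, 4]. With these ingredients, de Sitter critical points were found on group manifolds in [5, 6].

A systematic scan of orbifolded group manifolds followed in [1]. It produced many solutions, all with a tachyon at $\eta\lesssim-2$, and its first open question was whether this tachyon is universal. Later work pointed towards a positive answer. The unstable mode was located in a small set of moduli [7]. It was proven to exist, with $\eta\le-4/3$, for a large class of nearly no-scale F-term potentials [8], and it reappeared in further scans [9]. A general instability was conjectured in [10], and the 2026 review [11] reports that all known solutions of its smeared ansatz on group manifolds are unstable.

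The tachyon has been removed by leaving the framework of [1], for instance with non-geometric fluxes [12] or anti-D6-branes [13]. Two results come closest to ours:

- Blåbäck, Danielsson and Dibitetto [14] numerically found a tachyon-free solution with one flat axion. It relies on violating the Jacobi identities, which introduces KK monopoles.
- Shukla [15] found tachyon-free solutions with one flat axion using D-terms from metric flux, an ingredient we also use. His model is specified by Hodge numbers and flux matrices, without an internal manifold. He leaves open whether the full set of Bianchi identities is satisfied.

In this paper we show that the tachyon is not universal within the framework of [1] itself. We use the algebra given in section 5.2 of [1] as a typical example that is solvable of order 3, with the same orbifold, orientifold and treatment of sources. The fluxes enter through one ratio $1+\delta$, defined in (4.1). We prove the following.

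1. For $0<\delta\le10^{-5}$ the potential has a local minimum with $V>0$.
2. For sufficiently small $\delta$, all ten fields on which the potential depends are massive. The two lightest have $m^2/V=\frac25+O(\delta)$ and $\frac23+O(\delta)$.
3. The minimum solves the 10D equations with smeared sources. For small $\delta$ it survives a deformation of the algebra to $\mathfrak{so}(2,2)$.

To our knowledge these are the first tachyon-free dS$_4$ solutions with only fluxes and calibrated O6/D6 sources whose metric fluxes define a Lie algebra.

Two limitations are inherited from [1]. Stability refers to the left-invariant fields that survive the projections. Also, the smeared source is whatever the Bianchi identity requires. On the solvable algebra this always includes a negative-tension component that is not a fixed plane of the orientifold group. We therefore do not contradict the conjecture of [10] about genuine string backgrounds.

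Section 2 describes the geometry and section 3 derives the potential. Section 4 establishes the minima and their spectrum. We turn to quantization and the sources in section 5, and conclude in section 6. The appendix verifies the 10D equations directly.

## 2 The geometry

### 2.1 The algebra and its discrete symmetries

The Maurer–Cartan equations are
$$
\begin{aligned}
&de^1=e^{35}-e^{26},\qquad de^4=0,\\
&de^2=\tfrac12e^{46},\qquad de^6=\tfrac12e^{42},\qquad de^3=\tfrac12e^{45},\qquad de^5=\tfrac12e^{43}.
\end{aligned}\tag{2.1}
$$
Both $e^{26}$ and $e^{35}$ are closed, so $d^2=0$. The group is $\mathbb R\ltimes\mathrm{Heis}_5$. The orbifold generators and the orientifold involution are the automorphisms
$$
\begin{aligned}
\theta_1&:\ (e^1,\dots,e^6)\to(-e^1,-e^2,e^3,-e^4,-e^5,e^6),\\
\theta_2&:\ (e^1,\dots,e^6)\to(-e^1,e^2,-e^3,-e^4,e^5,-e^6),\\
\sigma&:\ (e^1,\dots,e^6)\to(e^1,e^3,e^2,-e^4,-e^6,-e^5).
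\end{aligned}\tag{2.2}
$$

The group has a compact quotient that respects (2.2). Let $T_a$ be the generators dual to the $e^a$, and consider
$$
\mathrm{span}_{\mathbb Z}\bigl(T_1/\sqrt2,\ T_2,\ T_3,\ \sqrt2\,T_5,\ \sqrt2\,T_6\bigr).
$$
This set is closed under the group law $X+Y+\frac12[X,Y]$, so it defines a lattice in $\mathrm{Heis}_5$.

Choose $\ell$ with $e^{\ell/2}=3+2\sqrt2$. Then $\exp(-\ell\,\mathrm{ad}\,T_4)$ fixes $T_1$ and acts on each of the pairs $(T_2,\sqrt2T_6)$ and $(T_3,\sqrt2T_5)$ by $\left(\begin{smallmatrix}3&4\\2&3\end{smallmatrix}\right)\in SL(2,\mathbb Z)$. Adjoining $\exp(\ell T_4)$ thus gives a cocompact lattice. The maps (2.2) permute its generators up to inversion.

### 2.2 Forms and moduli

Define
$$
\begin{aligned}
&Y_1=e^{41},\qquad Y_2=e^{25}+e^{36},\qquad Y_+=e^{25}-e^{36},\\
&\omega=e^{35}-e^{26},\qquad \kappa=e^{23}-e^{56},\qquad \alpha=e^{23}+e^{56},\qquad \alpha'=e^{26}+e^{35}.
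\end{aligned}
$$
Their only non-zero derivatives are
$$
dY_1=-e^4\wedge\omega,\qquad dY_+=e^4\wedge\kappa,\qquad d\kappa=e^4\wedge Y_+ .\tag{2.3}
$$
We have $\omega^2=\kappa^2=Y_2^2=-\alpha^2=-\alpha'^2$, and mixed products of these five forms vanish.

The orbifold leaves no one-forms or five-forms. The invariant two-forms are $Y_1,Y_2$, which are odd under $\sigma$, and $Y_+$, which is even. The even three-forms are $e^1\wedge\omega$ and $e^4\wedge\{\alpha,\alpha',\kappa\}$. The odd ones follow by exchanging $e^1$ and $e^4$.

The general invariant metric is
$$
\begin{aligned}
g_6={}&L_1^2(e^1)^2+L_4^2(e^4)^2+t(x_0+x)\bigl[(e^2)^2+(e^3)^2\bigr]\\
&+t(x_0-x)\bigl[(e^5)^2+(e^6)^2\bigr]+2ty\,(e^2e^5-e^3e^6),
\end{aligned}\tag{2.4}
$$
with $x_0=\sqrt{1+x^2+y^2}$. We trade $L_1$, $L_4$ and the dilaton for
$$
s=L_1L_4,\qquad u=e^{-\phi}L_1t,\qquad v=e^{-\phi}L_4t .
$$
The volume is proportional to $st^2$. The $SU(3)$-structure has
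$$
J=sY_1+tY_2,\qquad -e^{-\phi}\Omega_I=u\,e^1\wedge\omega+v\,e^4\wedge(x_0\kappa+x\alpha-y\alpha').\tag{2.5}
$$
The axions are
$$
B=b_1Y_1+b_2Y_2,\qquad C_3=c_1\,e^1\wedge\omega+e^4\wedge(c_2\alpha+c_3\alpha'+c_4\kappa).
$$
This gives twelve real scalars in total. There is also one vector, from $C_3$ along $Y_+$. By (2.3) it eats $c_4$.

## 3 The 4D theory

We choose the closed background fluxes
$$
\bar F_0=m,\qquad \bar F_4=f\,Y_1\wedge Y_2,\qquad \bar H=k\,e^4\wedge\omega+h\,e^1\wedge\alpha,\tag{3.1}
$$
with $m,f,k,h>0$. The field strengths are $H=\bar H+dB$ and $F=e^{-B}\wedge(\bar F+dC_3+\bar H\wedge C_3)$. Explicitly,
$$
\begin{aligned}
H&=(k-b_1)\,e^4\wedge\omega+h\,e^1\wedge\alpha,&\qquad F_2&=-mB,\\
F_4&=(f+mb_1b_2)\,Y_1\wedge Y_2+\tfrac12p\,Y_2^2,& F_6&=\tfrac12q\,Y_1\wedge Y_2^2,
\end{aligned}
$$
where
$$
p=2c_1+mb_2^2,\qquad q=2(k-b_1)c_1+2hc_2-2fb_2-mb_1b_2^2 .\tag{3.2}
$$
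We use $p,q$ as coordinates in place of $c_1,c_2$. The axion $c_3$ does not appear. The Bianchi identity fixes the smeared source:
$$
-j=dF_2+mH=m\bar H.\tag{3.3}
$$

Up to a positive constant, the Einstein-frame potential with calibrated sources [16] is
$$
V=\frac{e^{2\phi}}{st^2}\Bigl[-2R_6+|H|^2+e^{2\phi}\sum_n|F_n|^2+2e^{\phi}\star_6(\Omega_I\wedge j)\Bigr].\tag{3.4}
$$
The ingredients that do not follow immediately from $J$ are
$$
-2R_6=\frac{2L_1^2}{t^2}+\frac{2x_0^2}{L_4^2},\qquad |\omega|^2=\frac2{t^2},\qquad|\alpha|^2=\frac{2+4x^2}{t^2},
$$
$$
e^{-\phi}\Omega_I\wedge\bar H=2(ku+hvx)\,e^{123456}.
$$
It suffices to compute $R_6$ at $y=0$, see (A.1). Indeed, a simultaneous rotation of $(e^2,e^5)$ and $(e^3,-e^6)$ is an automorphism of (2.1) that rotates $(x,y)$.

We obtain
$$
V=\frac{Q}{st^2u^2v^2},
$$
$$
\begin{aligned}
Q={}&(mst^2-2hvx)^2+2h^2v^2+2u^2\bigl[s^2+t^2x_0^2+(k-b_1)^2\bigr]-4mk\,st^2u\\
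&+m^2b_1^2t^4+2m^2b_2^2s^2t^2+2t^2(f+mb_1b_2)^2+s^2p^2+q^2 .
\end{aligned}\tag{3.5}
$$
No modulus has been frozen in this expression.

In the $\mathcal N=1$ language of [1, 17], the Kähler potential is $K=-\ln(st^2u^2v^2)$ up to a constant. The superpotential is proportional to $q$ evaluated at $(b_1+is,\ b_2+it,\ c_1-iu,\ c_2-ivx)$. The term $2u^2t^2x_0^2$ in $Q$ is the D-term.

We work in Planck units and write the kinetic term as $-\frac12G_{IJ}\partial\varphi^I\partial\varphi^J$. The masses are the eigenvalues of $G^{-1}V''$, so we only need $G^{-1}$ on the ten fields in (3.5). At $y=0$ the inverse of this block is
$$
G=\frac{ds^2+db_1^2}{2s^2}+\frac{dt^2+db_2^2}{t^2}+\frac{du^2+dc_1^2}{u^2}+\frac{dv^2}{v^2}+\frac{dx^2}{1+x^2}+dy^2+\frac{dc_2^2}{v^2(1+2x^2)} .\tag{3.6}
$$

## 4 Metastable de Sitter solutions

A familiar strategy is to tune a potential to a stable Minkowski point and then detune it slightly [18, 3]. Here the Minkowski point lies at infinite distance, at $s\to\infty$. The leading correction in $1/s$ turns out to have the right sign to trap $s$ at a finite value.

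### 4.1 The potential as a sum of squares

Set
$$
\frac{2f}{mk^2}=1+\delta,\qquad \hat f=\frac{1+\delta}2,\tag{4.1}
$$
and change variables according to
$$
\begin{aligned}
&s=k/z,\qquad t=k\tau,\qquad u=mk^2zU,\qquad hv=mk^3S,\qquad x=\frac{\tau^2+z\xi}{2zS},\\
&b_1=kb,\qquad b_2=kz\beta,\qquad p=mk^2z\,\hat p,\qquad q=mk^3\hat q .
\end{aligned}\tag{4.2}
$$
Here $z,\tau,U,S>0$. Then $Q=m^2k^6\hat Q$ and $V=h^2m^{-2}k^{-7}\hat V$, with
$$
\hat V=\frac{\hat Q}{zP},\qquad P=\tau^2U^2S^2 .
$$
With the abbreviation $A=\tau U(\tau^2+z\xi)$, equation (3.5) becomes
$$
\begin{aligned}
\hat Q={}&\xi^2+2S^2+\frac{A^2}{2S^2}+2U^2-4\tau^2U+2z^2U^2\bigl[\tau^2(1+y^2)+(1-b)^2\bigr]\\
&+\tau^4b^2+2\tau^2\beta^2+2\tau^2(\hat f+zb\beta)^2+\hat p^2+\hat q^2 .
\end{aligned}\tag{4.3}
$$

We first complete the square in $S$, which leaves $2A=2\tau^3U+2z\tau U\xi$. We then complete the squares in $\xi$, $U$ and $\beta$. In terms of
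$$
w_1=S-\frac A{2S},\qquad w_2=\xi+z\tau U,\qquad w_3=U-\tfrac12\tau^2(2-\tau),\qquad w_4=\beta+\hat fzb,
$$
the result is the exact identity
$$
\begin{aligned}
\hat Q={}&2w_1^2+w_2^2+2w_3^2+2\tau^2w_4^2+\hat p^2+\hat q^2\\
&+\tau^2b^2\bigl(\tau^2-2\hat f^2z^2+2z^2\beta^2\bigr)+\tfrac12\tau^2(1-\tau)^2\bigl[2-(1-\tau)^2\bigr]\\
&+\tau^2\bigl(\delta+\tfrac12\delta^2\bigr)+z^2U^2\bigl[\tau^2(1+2y^2)+2(1-b)^2\bigr].
\end{aligned}\tag{4.4}
$$
The first two lines fix eight fields. The last line fixes $y$. After division by $z$, it also supplies the competing terms $\delta/z$ and $z$.

### 4.2 Existence of the minimum

Let $0<\delta\le10^{-5}$ and consider the region
$$
\mathcal D=\bigl\{\,|\tau-1|\le0.1,\quad 0<z\le0.1,\quad \hat Q\le0.005\,\bigr\}.
$$
Every term in (4.4) is non-negative there, since $\tau^2-2\hat f^2z^2>0.8$. Each term is therefore at most $0.005$. In particular $|\tau-1|=0.1$ is never reached, because the last term on the second line would exceed $0.008$.

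The same bound gives $|w_1|,|w_3|\le0.05$, $|w_2|<0.071$ and $|b|<0.09$. From these we find in turn
$$
0.39<U<0.6,\qquad|\xi|<0.14,\qquad0.27<A<0.81,\qquad0.3<S<0.67 .
$$
Hence $P<1/5$. The last line of (4.4) is at least $0.81\,\delta+0.37z^2$, so throughout $\mathcal D$
$$
\hat V>\frac{5\hat Q}{z}>\frac{4\delta}z+1.8\,z>5\sqrt\delta .\tag{4.5}
$$
It follows that $\hat V>0.18$ on both parts of the boundary, $z=0.1$ and $\hat Q=0.005$.

Now take $\tau=1$, $U=S=\frac12$, $z=\sqrt\delta$, with the other six fields in (4.3) zero. There $\hat Q=2\delta+\frac12\delta^2$. This point lies in $\mathcal D$ and has
$$
\hat V<33\sqrt\delta<0.11 .
$$

The subset of $\mathcal D$ with $\hat V\le33\sqrt\delta$ is therefore non-empty and avoids the boundary. It is also compact: (4.5) confines $z/\sqrt\delta$ to $[0.12,\,19]$, and (4.4) then bounds the remaining fields. So $\hat V$ attains a minimum in the interior of $\mathcal D$, with
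$$
5\sqrt\delta<\hat V<33\sqrt\delta .
$$
This is a de Sitter critical point, and as a local minimum it has no tachyon. By (4.3) it has $y=p=q=0$.

### 4.3 The mass spectrum

We now show that the minimum is non-degenerate for small $\delta$. Let
$$
w=(w_1,w_2,w_3,w_4,\tau-1,b,\hat p,\hat q).
$$
Near $w=0$, $z=0$, where $U=S=\frac12$, the variables $(w,z,y)$ are analytic coordinates. At $y=0$ the function $\hat Q/P$ is analytic in $(w,z,\delta)$ near the origin. Equation (4.4) shows three things:

- For $z=\delta=0$ it has a non-degenerate minimum at $w=0$.
- Its $w$-gradient at $w=0$ is $O(\delta+z^2)$.
- Its value at $w=0$ is $16\bigl(\delta+\frac12\delta^2+\frac34z^2\bigr)/\bigl(1-\frac12z^2\bigr)$.

By the implicit function theorem there is a unique nearby critical point in $w$. It is an analytic function $w_*(z,\delta)=O(\delta+z^2)$, and on it
$$
\hat Q/P=16\,\delta+12z^2+O\bigl((\delta+z^2)^2\bigr).
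$$
Putting $z=\zeta\sqrt\delta$ gives
$$
\frac{\hat V}{\sqrt\delta}=\frac{16}\zeta+12\,\zeta+O(\delta).\tag{4.6}
$$
By analyticity the error estimate also holds for $\zeta$-derivatives, uniformly on $[0.12,\,19]$. Hence (4.6) has exactly one critical point in this interval, at
$$
z^2=\tfrac43\,\delta\,\bigl(1+O(\delta)\bigr),\qquad \hat V=16\sqrt{3\delta}\,\bigl(1+O(\delta)\bigr).\tag{4.7}
$$
The minimum of section 4.2 has $\hat Q=zP\hat V=O(\delta)$, and thus $w=O(\sqrt\delta)$. It must therefore be this point.

In the coordinates $(w-w_*,\ \ln z,\ y)$ the Hessian is block diagonal:
$$
\frac{V''}{V}=\mathrm{diag}\Bigl(\frac{M}{\delta},\ \ 1+O(\delta),\ \ \frac23+O(\delta)\Bigr).\tag{4.8}
$$
Here $M$ is an $8\times8$ matrix with a positive definite limit as $\delta\to0$. The middle entry follows from (4.6). The last entry equals $4z^2U^2\tau^2/\hat Q$, where $\hat Q=\frac32z^2\bigl(1+O(\delta)\bigr)$.

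Inserting (3.2) and (4.2) into (3.6) shows that all components of $G$ stay bounded in these coordinates. Along the $\ln z$ direction we have, to leading order, $s\propto z^{-1}$, $u\propto z$ and $x\propto z^{-1}$, while the other fields are constant. The $(\ln z,y)$ block of $G$ is therefore
$$
\mathrm{diag}\bigl(\tfrac12+1+1,\ 1\bigr)+O(\delta).
$$

The inverse masses, in units of $1/V$, are the eigenvalues of the symmetric matrix $(V''/V)^{-1/2}\,G\,(V''/V)^{-1/2}$. Its light block is $\mathrm{diag}(\frac52,\frac32)+O(\delta)$, its heavy block is $O(\delta)$, and the mixing is $O(\sqrt\delta)$. This gives the complete scalar spectrum:

| Fields | Number | mass$^2/V$ |
|---|---|---|
| mostly $\ln z$ | 1 | $2/5+O(\delta)$ |
| $y$ | 1 | $2/3+O(\delta)$ |
| heavy modes | 8 | $\ge C/\delta$ for some $C>0$ |
| $c_4$ | 1 | eaten by the vector |
| $c_3$ | 1 | exactly flat |

The flat direction is a periodic RR axion on which the potential does not depend anywhere in field space. It cannot cause a runaway. Such axions also occur in the supersymmetric AdS vacua of these theories [17] and in the solutions of [14, 15].

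There is no conflict with [8]. That theorem assumes a pure F-term potential, whereas here the D-term supplies the term $A^2/2S^2$ in (4.3) and is of leading order.

The metric at the minimum is very anisotropic, with $(x_0+x)/(x_0-x)\simeq3/\delta$. This may be why numerical scans did not encounter it.

### 4.4 A semi-simple example

Let $\epsilon^\pm=e^4\pm\lambda e^1$ and deform (2.1) to
$$
\begin{aligned}
&de^1=\omega,\qquad de^2=\tfrac12\epsilon^-\wedge e^6,\qquad de^6=\tfrac12\epsilon^-\wedge e^2,\\
&de^4=\lambda\alpha',\qquad de^3=\tfrac12\epsilon^+\wedge e^5,\qquad de^5=\tfrac12\epsilon^+\wedge e^3 .
\end{aligned}
$$
These equations are invariant under (2.2), and they imply $d\epsilon^-=2\lambda e^{26}$ and $d\epsilon^+=2\lambda e^{35}$. For $\lambda\neq0$ the triples $(\epsilon^-,e^2,e^6)$ and $(\epsilon^+,e^3,e^5)$ thus each describe an $\mathfrak{so}(2,1)$. The algebra is $\mathfrak{so}(2,2)$.

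We now have
$$
dY_1=-e^4\wedge\omega+\lambda\,e^1\wedge\alpha',\qquad dY_2=\lambda\,e^1\wedge\alpha .
$$
Keep the RR fluxes of (3.1) and take the closed form $\bar H=-k\,dY_1+h\,e^1\wedge\alpha$. The field strengths contain $C_3$ only through $\int C_3\wedge dY_i$ and $\int C_3\wedge\bar H$, that is, through $c_1-\lambda c_3$ and $c_2$.

The potential is therefore again a function of ten fields. It is smooth in $\lambda$ and equals (3.5) at $\lambda=0$. A non-degenerate positive minimum survives small smooth perturbations. So for each sufficiently small $\delta$ and all sufficiently small $\lambda\ne0$, we obtain a metastable de Sitter solution on $\mathfrak{so}(2,2)$. This is a second algebra on which [1] found only unstable solutions.

## 5 Flux and charge quantization

We return to the solvmanifold. To leading order in $\delta$ the solution has
$$
L_1^2=h,\quad L_4^2=\frac{k^2}{hz^2},\quad t(x_0+x)=\frac{2k}z,\quad t(x_0-x)=\frac{kz}2,\quad e^{\phi}=\frac{2\sqrt h}{mkz},\quad R_4=\frac6{L_4^2},
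$$
where $R_4$ is the string-frame curvature.

Discreteness of the fluxes is not by itself an obstacle. Suppose $m,f,k,h$ must be integer multiples of fixed units. At fixed $m$, the allowed values of $\delta$ have spacing $O(k^{-2})$. For large $k$ we can therefore place $\delta$ in any fixed small positive interval. Taking also $h\propto k$, all radii grow as $\sqrt k$ and $e^\phi\propto k^{-1/2}$.

The sources are the real difficulty. Equation (3.3) splits into four calibrated pieces:
$$
-j=\frac{mk}2\,e^4\wedge\bigl[(e^2+e^3)\wedge(e^5-e^6)-(e^2-e^3)\wedge(e^5+e^6)\bigr]+mh\,e^{156}+mh\,e^{123}.\tag{5.1}
$$
The first two have negative tension and are parallel to the fixed planes of $\sigma$ and $\sigma\theta_1\theta_2$. The last has positive tension and extends along $456$.

The third has the charge and tension of an O6-plane along $234$. However, the corresponding reflection is not a symmetry of (2.1), and we have no localized description of this source or of the one along $456$. In addition, the charges $mk$ and $mh$ grow in the weakly coupled limit above, while a given orientifold has a fixed number of planes. This agrees with the general arguments of [19].

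The last two sources in (5.1) are not an extra ingredient added to obtain stability. The general closed odd three-form is $k\,e^4\wedge\omega+e^1\wedge(h\alpha+h'\alpha')$, and the rotation of section 3 sets $h'=0$. If $h=0$, then $V\propto v^{-2}$ for any RR fluxes, and there is no de Sitter extremum. There is also none for $m=0$ [4, 5]. Finally, $dF_2$ only contributes along $e^4\wedge\omega$. So every de Sitter extremum of this model has $mh\ne0$ and contains this pair of sources, including the tachyonic ones found in [1].

## 6 Discussion

We have answered the stability question of [1] in the setting in which it was posed. The non-standard $\mathbb Z_2\times\mathbb Z_2$ orientifold admits metastable de Sitter solutions, on a compact solvmanifold and on $\mathfrak{so}(2,2)$. Consequently, a tachyon in the 4D $\mathcal N=1$ theory cannot be derived from the smeared 10D equations, calibration of the sources and the Jacobi identities alone. Any general instability theorem must use further input.

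Several questions remain:

- Does a tachyon-free solution exist on a group manifold when every negative-tension source comes with its own orientifold projection?
- Are the modes outside the truncation stable? Since $R_4L_4^2\simeq6$, the Kaluza–Klein modes need not be heavy, and we have not studied them or the twisted sector.
- Do other models that appeared unstable in numerical scans hide similar minima near the boundary of moduli space?

## A The 10D equations of motion

Left-invariant truncations are consistent [20], but the 10D equations are also easy to check directly. At $y=p=q=0$ the metric is diagonal. In the orthonormal frame $E^a\propto e^a$ we have
$$
\begin{aligned}
&dE^1=c\,(E^{35}-E^{26}),\qquad (dE^2,dE^3)=g_+(E^{46},E^{45}),\qquad (dE^6,dE^5)=g_-(E^{42},E^{43}),\\
&H=a_+E^{156}+a_-E^{123}+a_0\,E^4\wedge(E^{35}-E^{26}),\qquad e^\phi F_0=\mu,\\
&e^\phi F_2=\mu_1E^{14}+\mu_2(E^{25}+E^{36}),\qquad e^\phi F_4=\nu\,E^{14}\wedge(E^{25}+E^{36}),
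\end{aligned}
$$
with $c=L_1/t$ and $g_\pm=(x_0\pm x)/(2L_4)$. Write $\gamma=g_++g_-$ and $\Delta=g_+^2-g_-^2$. The Ricci tensor is diagonal:
$$
R_{11}=c^2,\quad R_{44}=-\gamma^2,\quad R_{22}=R_{33}=\tfrac12(\Delta-c^2),\quad R_{55}=R_{66}=-\tfrac12(\Delta+c^2).\tag{A.1}
$$
The four sources in (5.1) have strengths $n_0,n_0,n_+,n_-$, counted positive for negative tension, where
$$
n_0=\mu a_0+c\mu_1,\qquad n_\pm=\pm\mu a_\pm .
$$
We also define $N=2n_0+n_++n_-$ and $\mathcal F=\mu^2+\mu_1^2+2\mu_2^2+2\nu^2$.

**Form equations.** The $F_2$ equation and the $F_4$ Bianchi identity hold because there are no invariant one-forms or five-forms. The $F_4$ equation holds because $F_6=0$ and $\star_6F_4\propto Y_2$ is closed. The $H$ equation has two components,
$$
2ca_0=\mu\mu_1+2\mu_2\nu,\qquad 0=\mu\mu_2+\mu_1\nu .
$$
These are $\partial_{b_1}Q=0$ and $\partial_{b_2}Q=0$.

**Dilaton and Einstein equations.** Let $\Pi^I$ project transverse to source $I$, and let $|F|^2_{MN}=\iota_MF\cdot\iota_NF$. The equations are
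$$
2R_4+2R_6-|H|^2+N=0,\tag{A.2}
$$
$$
R_{MN}=\tfrac12|H|^2_{MN}+\tfrac12e^{2\phi}\sum_n|F_n|^2_{MN}+\tfrac14(N-\mathcal F)\,g_{MN}-\tfrac12\sum_In_I\Pi^I_{MN}.\tag{A.3}
$$
We take the external space to be de Sitter with $R_4=2r$, where $2r$ is the bracket in (3.4):
$$
2r=2c^2+2\gamma^2+|H|^2+\mathcal F-2N>0.\tag{A.4}
$$

Stationarity of (3.5) with respect to $v(x_0\pm x)$, $u$, $s$ and $t$ says that the following quantities vanish:
$$
\begin{aligned}
\mathcal E_\pm&=a_\pm^2-n_\pm\pm\Delta-r,\\
\mathcal E_u&=a_0^2+c^2+\gamma^2-n_0-r,\\
\mathcal E_s&=\mu^2+2\mu_2^2+2c^2-N-r,\\
\mathcal E_t&=\mu^2+\mu_1^2+\mu_2^2+\nu^2+\gamma^2-N-r .
\end{aligned}
$$
Equation (A.2) is $\mathcal E_++\mathcal E_-+2\mathcal E_u=0$. Together with (A.4) it gives $2r=N-\mathcal F$, which is the external part of (A.3).

The off-diagonal internal components of (A.3) vanish identically, since those of the two sources of strength $n_0$ cancel. For the diagonal components we move all terms to the left, multiply by two and use $2r=N-\mathcal F$:
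$$
\begin{aligned}
(11):&\quad 2c^2-a_+^2-a_-^2-\mu_1^2-2\nu^2+n_++n_--r=\mathcal E_s-\mathcal E_+-\mathcal E_-,\\
(44):&\quad -2\gamma^2-2a_0^2-\mu_1^2-2\nu^2+2n_0-r=\mathcal E_s-2\mathcal E_u,\\
(22),(33):&\quad \Delta-c^2-a_-^2-a_0^2-\mu_2^2-\nu^2+n_-+n_0-r=\mathcal E_t-\mathcal E_u-\mathcal E_-,\\
(55),(66):&\quad -\Delta-c^2-a_+^2-a_0^2-\mu_2^2-\nu^2+n_++n_0-r=\mathcal E_t-\mathcal E_u-\mathcal E_+ .
\end{aligned}
$$
All of these vanish, so the minimum of section 4.2 solves the 10D equations.
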